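\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\aA}{\mathbb A}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\mE}{\mathcal E}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\mK}{\mathcal K}
\newcommand{\PMod}{\operatorname{PMod}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}

\begin{document}
\title{Symplectic Torelli groups of rational surfaces by point pushing}
\author{Claude}
\date{Autonomous unpublished manuscript}

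\begin{abstract}
A symplectic rational surface $(X,\w)$ is \emph{positive} when $c_1\cdot[\w]>0$. Li, Li and Wu showed that its symplectic Torelli group vanishes in type $\aA$, and is the pure mapping class group of the $k$-punctured sphere in type $\DD_k$.

We give a short proof of their theorem. Both cases follow by induction from one exact sequence of Birman type, obtained by contracting a smallest exceptional sphere to a point. The same sequence shows that the Torelli group is finitely generated in type $\EE_6$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $Symp_h(X,\w)$ be the group of symplectomorphisms acting trivially on homology. Its group of components
\[
T(X)=T(X,\w):=\pi_0(Symp_h(X,\w))
\]
is the \textbf{symplectic Torelli group}. For the smallest rational surfaces it is known from work of Gromov, Abreu--McDuff, Lalonde--Pinsonnault and Pinsonnault \cite{Gr,AM,LP,Pin2}. A uniform treatment is indicated in the last remark of \cite{LLW15}.

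\begin{thm}\label{t:small}
$T(X,\w)$ is trivial for every symplectic rational surface with $b_2(X)\le3$.
\end{thm}

The group stays trivial up to four blow-ups of $\CP^2$ \cite{LLW15}. Seidel \cite{Sei} found that it is infinite for the monotone five-point blow-up, and Evans \cite{Ev} computed it in that case. The other forms on five blow-ups were treated in \cite{LLW22}. Li, Li and Wu \cite{LLW} then allowed any number of blow-ups, assuming that $(X,\w)$ is \textbf{positive}, that is, $c_1\cdot[\w]>0$. They also report an announcement by Alekseeva and Shevchishin for a range of pure type $\DD$ classes.

\subsection{Main results}

The classes of Lagrangian spheres in $(X,\w)$ form a finite root system. The form has \textbf{type} $\DD_k$ ($k\ge4$) or $\EE_k$ ($k=6,7,8$) if this system has a factor of that type, and \textbf{type} $\aA$ otherwise. Let $\PMod_k$ be the pure mapping class group of the sphere with $k$ punctures. It is the pure sphere braid group $PB_k(S^2)$ modulo its centre $\ZZ_2$. We reprove the main theorem of \cite{LLW}.

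\begin{thm}[Li--Li--Wu]\label{t:main}
Let $(X,\w)$ be a positive symplectic rational surface.
\begin{itemize}
\item If $\w$ has type $\aA$, then $T(X,\w)$ is trivial.
\item If $\w$ has type $\DD_k$, then $T(X,\w)\cong\PMod_k=PB_k(S^2)/\ZZ_2$.
\end{itemize}
\end{thm}

The statement printed in \cite[Theorem 1.5]{LLW} omits the quotient by $\ZZ_2$. The group computed in Section 5 of that paper, as in \cite{Ev,LLW22}, is the one above.

Here is the idea. Contract an exceptional sphere of least area $m$ to a point $p$ of a surface $Y$. Let $Z\subset Y$ be the configuration of exceptional spheres of area $m$. We show that elements of $T(X)$ are the same as homotopy classes of loops of surfaces $Y$ with a marked point outside $Z$. Forgetting the point gives an exact sequence
\begin{equation}\label{e:birman}
\pi_1(Y\setminus Z)\longrightarrow T(X)\longrightarrow T(Y)\longrightarrow1 .
\end{equation}
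In most cases the spheres of $Z$ are disjoint, so $Y\setminus Z$ is simply connected and the Torelli group does not change. In the step from $\DD_{k-1}$ to $\DD_k$, $Z$ is the union of the singular fibres of a ruling, and \eqref{e:birman} becomes the Birman sequence of the base sphere.

Positivity enters in one place. The blow-up of a family of points naturally has small size, and we must enlarge it to size $m$. This is done by inflating along embedded spheres of square $-1$ and $-2$ (Proposition \ref{p:nakai}).

\subsection{A further application and remarks}

The sequence \eqref{e:birman} also answers the first case of \cite[Question 1.11]{LLW}.

\begin{cor}\label{c:E6}
A positive rational surface of type $\EE_6$ has a finitely generated symplectic Torelli group.
\end{cor}

Two ideas are taken from \cite{LLW}: to induct on a smallest exceptional class, and to inflate along a decomposition of $[\w]$ into exceptional classes. The blow-down argument of \cite{LLW} stops when it reaches the $\DD$ factor. The remaining surfaces are treated there by a filling divisor, the symplectomorphism group of its Stein complement, a polarized algebraic family, a moduli space of almost K\"ahler structures, and the Hopfian property of braid groups. The sequence \eqref{e:birman} replaces all of these. We also do without stratifications of the space of almost complex structures, inflation along curves of positive genus, spaces of ball embeddings, and the smooth triviality of Torelli elements. No result of \cite{LLW} is used, and Theorem \ref{t:small} is the only computation of a Torelli group that we quote.

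Studying symplectomorphisms through all almost complex structures tamed by a given class is due to McDuff \cite{McD01}, following Kronheimer. Small symplectic balls are compared with points in \cite{LP,AKP}. Criteria of Nakai--Moishezon type related to Proposition \ref{p:nakai} appear in \cite{LZ,Zh,KS}.

\subsection{Outline of the paper}

Section \ref{s:lattice} contains the lattice arguments, and Section \ref{s:inflation} the inflation. In Section \ref{s:birman} we establish \eqref{e:birman}. Sections \ref{s:A} and \ref{s:D} deduce the two cases of Theorem \ref{t:main}.

\section{Reduced classes and Lagrangian roots}\label{s:lattice}

\subsection{Notation and standard facts}\label{s:notation}

In view of Theorem \ref{t:small}, let $X=\CP^2\#n\overline{\CP^2}$ with $n\ge3$. We identify $H^2$ with $H_2$. Let $\mE$ be the set of \textbf{exceptional classes}, those of embedded symplectic spheres of square $-1$.

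By \cite{LL,KK} there is an orthogonal basis $H,E_1,\dots,E_n$ of $H_2(X;\ZZ)$ such that $H^2=1$, the $E_i$ are classes of disjoint exceptional spheres, $c_1=3H-\sum E_i$, and $a:=[\w]=dH-\sum m_iE_i$ is \textbf{reduced}:
\[
m_1\ge\dots\ge m_n>0,\qquad d\ge m_1+m_2+m_3 .
\]
Thus $a$ is nonnegative on the \textbf{simple roots}
\[
l_0=H-E_1-E_2-E_3,\qquad l_i=E_i-E_{i+1}\quad(1\le i\le n-1).
\]
Their Dynkin diagram is the chain $l_1,\dots,l_{n-1}$, with $l_0$ attached to $l_3$ when $n\ge4$. For $D^2=-2$ put $s_D(x)=x+(x\cdot D)D$. Let $W$ be the group generated by the $s_{l_i}$. A \textbf{root} is a $W$-translate of a simple root. We quote two facts.

\begin{enumerate}
\item[(R1)] $\mE=W\cdot E_n$ \cite[Proposition 1.2.12]{MSch}. If $D^2=-2$, $c_1\cdot D=0$, and $D$ is represented by a smoothly embedded sphere, then $D$ is a root \cite[Proposition 4.10]{LW}.
\item[(R2)] Up to sign, every root is a nonnegative integral combination of simple roots. If $x\cdot l_i\ge0$ for all $i$, then $gx-x$ is a nonnegative combination of simple roots for each $g\in W$ \cite[Chapter 3]{Kac}.
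\end{enumerate}
Taking $x=E_n$ shows that $m_n$ is the least area of an exceptional class.

The classes of Lagrangian spheres are the roots orthogonal to $a$ \cite[Theorem 1.4]{LW}. By (R2), they form the root system with diagram
\[
\Delta=\{l_i: a\cdot l_i=0\}.
\]
We use the type of $\w$ only through $\Delta$. In particular, the monotone five-point blow-up has type $\DD_5$.

From now on we assume $c_1\cdot a>0$. Then $\Delta$ cannot contain all of $l_0,\dots,l_8$, so its components are ADE diagrams. At most one of them is not a chain.

\subsection{The cone of exceptional classes}

The next lemma is a version of \cite[Theorem 2.1]{LLW}, which is deduced there from \cite{LZ}. We prove it directly by duality.

\begin{lma}\label{l:cone}
The class $a$ is an interior point of the convex cone spanned by finitely many exceptional classes.
\end{lma}

\begin{proof}
It suffices to show that $a$ is interior to the cone spanned by all of $\mE$. If not, there is a real class $b_*\ne0$ that is nonnegative on $\mE$ and has $a\cdot b_*\le0$. Let $Q$ be the set of real classes $b=eH-\sum b_iE_i$ that are nonnegative on $\mE$ and satisfy
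\[
a\cdot b\le0,\qquad b^2=b_*^2,\qquad e\le H\cdot b_* .
\]
Pairing with $E_i$ and $H-E_i-E_j$ gives $0\le b_i\le e$. So $Q$ is compact and $H\cdot b_*>0$. Since $a^2>0$ and $H\cdot a>0$, the light cone lemma forces $b_*^2<0$. Hence $0\notin Q$.

Choose $b\in Q$ with $e$ minimal. Sorting the $b_i$ in decreasing order does not increase $a\cdot b$, so assume they are sorted. If $b\cdot l_0<0$, then $s_{l_0}(b)$ lies in $Q$ and has smaller $e$. Therefore $b\cdot l_0\ge0$. With $b_{n+1}=0$, all coefficients in
\begin{align*}
b={}&(b\cdot l_0)H+(b_1-b_2)(H-E_1)+(b_2-b_3)(2H-E_1-E_2)\\
&+\sum_{j=3}^n(b_j-b_{j+1})(3H-E_1-\dots-E_j)
\end{align*}
are then nonnegative, and not all vanish. The class $a$ is positive on $H$, $H-E_1$ and $2H-E_1-E_2$, and $a\cdot(3H-E_1-\dots-E_j)\ge a\cdot c_1>0$. So $a\cdot b>0$, a contradiction.
\end{proof}

\subsection{Lagrangian roots meeting $E_n$}

For the rest of the paper, $\w$ is not of type $\EE_7$ or $\EE_8$. Put $F=H-E_1$ and
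\[
\mZ=\{E_n+D:\ D\text{ is a root},\ a\cdot D=0,\ D\cdot E_n>0\}.
\]

\begin{lma}\label{l:Z}
The members of $\mZ$ are exceptional classes of area $m_n$ orthogonal to $E_n$. Two distinct members have product $0$ or $1$, and no three have all their pairwise products equal to $1$. If $n\ge5$, one of the following holds.
\begin{enumerate}
\item[(a)] $l_{n-1}$ is not in $\Delta$, or its component in $\Delta$ is a chain. The members of $\mZ$ are pairwise orthogonal.
\item[(b)] $\Delta=\{l_0,l_2,\dots,l_{n-1}\}$, of type $\DD_{n-1}$, and $\mZ=\{E_i,\ F-E_i: 2\le i<n\}$.
\item[(c)] $n\in\{5,6\}$ and $\Delta$ contains all simple roots. Then $\mZ$ consists of the classes $E_i$ and $H-E_i-E_j$ with indices less than $n$, together with $2H-E_1-\dots-E_5$ if $n=6$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $n\ge5$. Then $l_{n-1}$ is an end of the diagram, and $D\cdot E_n$ is the coefficient of $l_{n-1}$ in $D$. A component of $\Delta$ that contains $l_{n-1}$ and is not a chain must contain $l_0,l_2,\dots,l_{n-1}$. So the three cases are exhaustive.

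In case (a), the roots $D$ in question are the sums over subchains ending at $l_{n-1}$. They satisfy $D\cdot E_n=1$, and two distinct ones have $D\cdot D'=-1$. Hence $(E_n+D)\cdot(E_n+D')=0$. In case (b), the roots are $E_i-E_n$ and $F-E_i-E_n$ for $2\le i<n$.

For $n\le6$, every root is, up to sign, $E_i-E_j$, $H-E_i-E_j-E_l$ or $2H-E_1-\dots-E_6$. This gives (c). It also shows that for $n\le4$ the set $\mZ$ lies among the sixteen classes of (c). These are the classes of the lines on a quartic del Pezzo surface, which meet at most once and form no triangle.

In all cases $D\cdot E_n=1$. So $E_n+D=s_D(E_n)$ is exceptional, has area $m_n$, and is orthogonal to $E_n$.
\end{proof}

\section{Inflation and a taming criterion}\label{s:inflation}

\subsection{$J$-holomorphic spheres}

We use the following facts about a tame almost complex structure $J$ on a closed symplectic four-manifold. The first three are in \cite{MS,We}.

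\begin{enumerate}
\item[(J1)] Distinct simple $J$-curves intersect positively. A simple $J$-sphere $C$ satisfies $c_1\cdot C=C^2+2-2\delta$ with $\delta\in\ZZ_{\ge0}$, and $\delta=0$ exactly when $C$ is embedded. An embedded $J$-sphere with $C^2\ge-1$ is regular. If $C^2=0$, its deformations foliate a neighbourhood.
\item[(J2)] The set of exceptional classes is invariant under deformation of the form, and distinct exceptional classes pair nonnegatively. Each is represented by a stable $J$-curve of genus zero. The class of an embedded symplectic sphere of square zero has such a representative through every point.
\item[(J3)] Take a family of tame structures over a manifold $B$, and an open set $O$ of the total space. After a generic $C^\infty$-small perturbation inside $O$, the simple spheres of class $C$ that meet $O$ form a manifold of dimension $2c_1\cdot C-2+\dim B$. If $\dim B\le2$, all such spheres therefore have $c_1\cdot C\ge0$.
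\item[(J4)] If the manifold is not $\CP^2\#\overline{\CP^2}$, every exceptional class of least area is represented by an embedded $J$-sphere \cite[Lemma 1.2]{Pin}.
\end{enumerate}
By (J1), the sphere in (J4) is unique and depends smoothly on $J$.

\subsection{Inflation along negative spheres}

Say that a cohomology class \textbf{tames} $J$ if some symplectic form in it does. These classes form a convex cone $\mK_J$. The following lemma is due to Bu\c se \cite{Bu}, after McDuff \cite{McD01}; the original argument was repaired in \cite{CPP}. We include a proof along the same lines.

\begin{lma}\label{l:inflate}
Let $w\in\mK_J$, and let $C$ be an embedded $J$-sphere with $C^2<0$. Then $w+tC\in\mK_J$ for $0\le t<(w\cdot C)/|C^2|$.
\end{lma}

\begin{proof}
Let $\tau$ be a taming form in class $w$, and put $s=t|C^2|/(w\cdot C)<1$. Identify the complex line bundle $N=TX|_C/TC$ with the $\tau$-orthogonal complement of $TC$, and use this to choose a tubular neighbourhood with projection $\pi$. Put $\sigma=\pi^*(\tau|_C)$. Along $C$, the form $\tau-\sigma$ is the pullback of a positive area form under the complex linear quotient map $TX|_C\to N$. Hence $\tau-s\sigma=(1-s)\tau+s(\tau-\sigma)$ tames $J$ along $C$. So there are a neighbourhood $U$ of $C$ and $c>0$ with
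\[
(\tau-s'\sigma)(v,Jv)\ge c|v|^2\quad\text{on }U,\qquad 0\le s'\le s.
\]

Give $N$ a Hermitian metric with radius function $r$. Choose a unitary connection whose angular form $\psi$, of integral $1$ on each circle, satisfies $d\psi=|C^2|\sigma/(w\cdot C)$. Let $\chi(r)$ be nonincreasing, equal to $1$ near $0$, and supported in $U$. Then $-d(\chi\psi)$ extends over $C$ as a Thom form, so
\[
\tau'=\tau-s\chi\sigma+t|\chi'|\,dr\wedge\psi
\]
is closed and has class $w+tC$.

Let $\nu:TN\to\pi^*N$ be the vertical projection of the connection. Along $C$ it is the quotient map, so $|\nu(Jv)-i\nu(v)|\le Kr|v|$ on $U$ for some constant $K$. Therefore
\[
2\pi r\,(dr\wedge\psi)(v,Jv)=\langle i\nu(v),\nu(Jv)\rangle\ge|\nu(v)|^2-Kr|v||\nu(v)|\ge-\tfrac14K^2r^2|v|^2 .
\]
Thus $\tau'(v,Jv)\ge(c-tK^2r|\chi'|/8\pi)|v|^2$. Since $\int_0 dr/r$ diverges, we can choose $\chi$ with $r|\chi'|$ uniformly as small as we wish. Then $\tau'$ tames $J$.
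\end{proof}

\begin{prp}\label{p:nakai}
Let $J$ be tamed by a form deformation equivalent to $\w$. Suppose that $c_1\cdot C\ge0$ for every simple $J$-sphere $C$, and that $a\cdot D>0$ for every embedded $J$-sphere $D$ of square $-2$. Then $a$ tames $J$.
\end{prp}

\begin{proof}
Fix $w\in\mK_J$. We first show that each $E\in\mE$ is a sum of classes of embedded $J$-spheres of square $-1$ or $-2$. Since $E^2<0$, some simple sphere $C$ underlying a stable representative of $E$ has $E\cdot C<0$. Positivity of intersections gives $C^2<0$. As $c_1\cdot C\ge0$, adjunction shows that $C$ is embedded, of square $-1$ or $-2$. In the first case $E=C$ by (J2). In the second,
\[
E=s_C(E)+|E\cdot C|\,C,
\]
and $s_C(E)\in\mE$ by (R1). We repeat the argument with $s_C(E)$. The process ends, because exceptional classes have positive $w$-area and the areas of $J$-spheres are bounded away from zero.

By Lemma \ref{l:cone}, $a$ is now interior to the cone spanned by finitely many such spheres $C_1,\dots,C_N$, and $a\cdot C_j>0$ for all $j$. After scaling $w$ down, we have
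\[
u:=a-w=\sum b_jC_j,\qquad b_j\ge0,\qquad u\cdot C_j\ge0 .
\]
Choose a positive integer $M$ with $2Nb_j/M<w\cdot C_j$ for all $j$. Suppose that $w'=w+iu/M$ lies in $\mK_J$ for some $i\ge0$. Since $w'\cdot C_j\ge w\cdot C_j$, Lemma \ref{l:inflate} puts each class $w'+(Nb_j/M)C_j$ in $\mK_J$. Their average is $w'+u/M$. After $M$ steps we obtain $a=w+u\in\mK_J$.
\end{proof}

\section{A Birman sequence for the minimal blow-down}\label{s:birman}

\subsection{Torelli elements as loops of almost complex surfaces}

A \textbf{family} is a smooth bundle of closed four-manifolds over a compact connected base, with a fibrewise almost complex structure and a locally constant identification of $H_2$ of the fibres. It is \textbf{$a$-tame} if $a$ tames every fibre.

Fix an $\w$-tame $J_0$. A \textbf{loop} is a family over $S^1$ that is identified with the constant family $(X,J_0)$ near $1\in S^1$. A \textbf{homotopy} is a family over $S^1\times[0,1]$ that is constant in this sense near $\{1\}\times[0,1]$, and is a product near the two ends. Homotopy classes of loops form a group under concatenation.

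\begin{lma}\label{l:loops}
The group of homotopy classes of $a$-tame loops, through $a$-tame homotopies, is $T(X,\w)$.
\end{lma}

\begin{proof}
Taming is an open and convex condition on closed forms in class $a$. So a partition of unity on the base equips an $a$-tame loop or homotopy with fibrewise taming forms in class $a$, equal to $\w$ near the base fibre. The choices form a convex set. By Moser's theorem we get a symplectic fibre bundle, whose monodromy is a well-defined element of $T(X,\w)$. Conversely, the mapping torus of an element of $Symp_h(X,\w)$, or of an isotopy, has a contractible space of fibrewise tame structures equal to $J_0$ near the base fibre. The two constructions are inverse to each other.
\end{proof}

The same patching shows that all forms taming fibres of one family of tamed structures are deformation equivalent. So the exceptional classes are the same in all fibres.

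By (J4), each fibre of an $a$-tame family contains a unique holomorphic sphere $\Sigma$ in class $E_n$, and $\Sigma$ varies smoothly. In order to contract it we make the structure standard nearby.

\subsection{Blowing down and up in families}

Let $P$ be a smoothly varying point or embedded holomorphic sphere in the fibres of a family. A \textbf{model} along $P$ is a smooth choice of holomorphic structures on the normal bundles $N$ of $P$, together with germs of tubular neighbourhoods $(N,P)\to(X,P)$ that are holomorphic.

\begin{lma}\label{l:model}
Every family acquires a model along $P$ after a deformation that is arbitrarily $C^0$-small, is supported arbitrarily near $P$, and keeps $P$ holomorphic. If a model is given near a closed subset $A$ of the base, the family and the model can be left unchanged near $A$.
\end{lma}

\begin{proof}
Choose Cauchy--Riemann operators on $N$, complex linear splittings of $TX|_P\to N$, and tubular neighbourhoods inducing these splittings. Each choice is from a contractible space, so we can extend the data given near $A$. The complex structure of the total space $N$ gives a structure $J'$ near $P$ that agrees with $J$ on $TX|_P$. Let $\chi$ be a cutoff function with small support, equal to $1$ near $P$. Put $L_t=J+t\chi(J'-J)$ and $J_t=L_t(-L_t^2)^{-1/2}$ for $0\le t\le1$. Then $J_t$ is $C^0$-close to $J$, equals $J$ wherever $J=J'$, and $J_1=J'$ near $P$.
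\end{proof}

Being $C^0$-small, this deformation preserves tameness by a given class.

A holomorphic line bundle $N$ of degree $-1$ on a sphere is canonically the blow-up of the plane $H^0(N^*)^*$ at the origin. So a family with a model along $\Sigma$ can be blown down fibrewise to a family with a model along a section $p$. Blowing up $p$ is the inverse operation. We identify $H_2$ of the blow-down with $E_n^\perp$, and put
\[
\bar a=dH-m_1E_1-\dots-m_{n-1}E_{n-1}.
\]

\begin{lma}\label{l:forms}
Let $\pi:(X,J)\to(Y,I)$ be such a blow-down.
\begin{enumerate}
\item If $a$ tames $J$, then $\bar a$ tames $I$.
\item If $\bar a$ tames $I$, then $\bar a-\epsilon E_n$ tames $J$ for all small $\epsilon>0$, uniformly in families.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Let $\tau$ tame $J$ and have class $a$. In the holomorphic chart at $p$, the closed current $\pi_*\tau$ is smooth away from $0$. Its coefficients are $O(|z|^{-2})$, hence locally integrable. Let $\tau_\delta$ be its convolution with a nonnegative mollifier of radius $\delta$. This is a smooth closed form, and it tames $I$ because $I$ is constant in the chart.

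On a fixed spherical shell around $0$ we have $\tau_\delta\to\tau$ smoothly. The shell has $H^2=0$, so $\tau_\delta-\tau=d\lambda_\delta$ there, with $\lambda_\delta\to0$ smoothly. Use $\tau_\delta$ inside the shell, $\tau$ outside it, and $\tau+d(\chi\lambda_\delta)$ on it, where $\chi$ is a fixed cutoff function. For small $\delta$ this form tames $I$. It agrees with $\tau$ outside a ball, so its class is $\bar a$.

(2) Let $\bar\tau$ tame $I$ and have class $\bar a$. Choose a closed form $\eta$ in class $-E_n$ which near $\Sigma$ is the pullback of an area form under $N\to\Sigma$. The quantity $\pi^*\bar\tau(v,Jv)$ is nonnegative, and vanishes only for $v\in T\Sigma$. The quantity $\eta(v,Jv)$ is nonnegative near $\Sigma$, and is positive for $0\neq v\in T\Sigma$. By compactness, $\pi^*\bar\tau+\epsilon\eta$ tames $J$ for small $\epsilon$.
\end{proof}

\subsection{The exact sequence}

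Choose $J_0$ so that disjoint spheres in classes $E_1,\dots,E_n$ are holomorphic, and so that it has a model along $\Sigma$. Let $(Y,I_0,p)$ be its blow-down, and let $\bar\w$ be a taming form in class $\bar a$. Then $(Y,\bar\w)$ is a rational surface \cite{McD90}. If $n\ge4$, it again satisfies our standing assumptions, with basis $H,E_1,\dots,E_{n-1}$ and diagram $\Delta\setminus\{l_{n-1}\}$.

By Lemma \ref{l:Z} and (J4), the classes of $\mZ$ are represented in each $a$-tame fibre by embedded spheres disjoint from $\Sigma$. In particular they are exceptional classes of $Y$. They have least area in $Y$, since the exceptional classes of $Y$ belong to $\mE$. So (J4) also represents them in each fibre of any $\bar a$-tame family containing $(Y,I_0)$.

Let $Z$ be the union of these spheres. By Lemma \ref{l:Z} and (J1), they meet transversally and without triple points. By isotopy extension, \emph{the pairs $(Y,Z)$ in an $\bar a$-tame family form a locally trivial bundle}.

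\begin{dfn}
A \textbf{pointed family} is an $\bar a$-tame family of surfaces $Y$ with a section $p$ disjoint from $Z$. Let $G$ be the group of homotopy classes of pointed loops based at $(Y,I_0,p)$. A \textbf{good family} is an $a$-tame family of surfaces $X$ with a model along $\Sigma$.
\end{dfn}

By Lemma \ref{l:forms}(1) and the discussion above, a good family blows down to a pointed family.

\begin{thm}\label{t:pointed}
Every element of $T(X)$ is represented by a good loop, and blowing down good loops defines an isomorphism $T(X)\cong G$.
\end{thm}

\begin{proof}
Let $G'$ be the group of good loops modulo good homotopies. We show that the homomorphisms $G'\to T(X)$ and $G'\to G$ are bijective. Let $(B,A)$ be either
\[
(S^1,\{1\})\qquad\text{or}\qquad\big(S^1\times[0,1],\ \{1\}\times[0,1]\cup S^1\times\{0,1\}\big).
\]
It suffices to prove the two statements below. The first pair then gives surjectivity, and the second gives injectivity.
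\begin{enumerate}
\item[(i)] An $a$-tame family over $B$ that is good near $A$ can be deformed to a good family, through $a$-tame families and relative to $A$.
\item[(ii)] A pointed family over $B$ that is the blow-down of a good family near $A$ can be deformed to the blow-down of a good family, through pointed families and relative to $A$.
\end{enumerate}
Statement (i) is Lemma \ref{l:model}.

For (ii), apply Lemma \ref{l:model} along $p$, with support disjoint from $Z$, and blow up. By Lemma \ref{l:forms}(2) the resulting family is tamed by the reduced class
\[
w=\bar a-\epsilon E_n=a+(m_n-\epsilon)E_n
\]
for some $0<\epsilon<m_n$. It is already good over a closed neighbourhood $A'$ of $A$.

Perturb it generically over $B\setminus A'$, outside a small closed model neighbourhood of $\Sigma$. A small perturbation keeps the family $w$-tame. It also descends to a deformation of pointed families, because $\bar a$-tameness and the condition $p\notin Z$ are open. By the maximum principle, $\Sigma$ is the only simple sphere inside the model neighbourhood. So by (J3), every simple sphere over $B\setminus A'$ has $c_1\ge0$.

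Let $D$ be an embedded holomorphic sphere of square $-2$ in one of these fibres. Its class is a root with $w\cdot D>0$. By (R2) it is a nonnegative combination of simple roots, so $a\cdot D\ge0$. Suppose that $a\cdot D=0$. Then $w\cdot D>0$ gives $D\cdot E_n>0$, so $E=E_n+D$ belongs to $\mZ$. Since $p\notin Z$, the class $E$ is represented by an embedded holomorphic sphere in the same fibre. But
\[
D\cdot E=(E-E_n)\cdot E=-1,
\]
contradicting positivity of intersections. Hence $a\cdot D>0$.

By Proposition \ref{p:nakai}, $a$ tames every fibre over $B\setminus A'$. The perturbed family is therefore good.
\end{proof}

A loop in $Y\setminus Z$ based at $p$ is a section of the constant family. This defines the \textbf{point-pushing} homomorphism $\mu:\pi_1(Y\setminus Z,p)\to G$. Forgetting the section gives a homomorphism $G\to T(Y)$, by Lemma \ref{l:loops} for $Y$.

\begin{cor}\label{c:birman}
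The sequence $\pi_1(Y\setminus Z,p)\xrightarrow{\mu}G\to T(Y)\to1$ is exact. With $G\cong T(X)$, this is \eqref{e:birman}.
\end{cor}

\begin{proof}
The complements $Y\setminus Z$ form a bundle with connected fibre. So every $\bar a$-tame loop has a based section avoiding $Z$, and $G\to T(Y)$ is onto. Clearly $\mu$ lands in the kernel. If a pointed loop lies in the kernel, homotopy lifting extends its section over a homotopy to the constant family. At the end of this homotopy the section is a based loop in $Y\setminus Z$.
\end{proof}

This proof works at any base point $(Y,I,p')$ with $I$ tamed by $\bar\w$ and $p'\notin Z$. Any two such base points are joined by a pointed family over an interval, which identifies the two sequences.

\section{Torelli groups of type $\aA$ forms}\label{s:A}

\begin{lma}\label{l:disjoint}
In case (a) of Lemma \ref{l:Z}, $T(X)\cong T(Y)$.
\end{lma}

\begin{proof}
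Here $Z$ is a disjoint union of spheres of square $-1$, possibly empty. Each has a simply connected tubular neighbourhood bounded by $S^3$. By van Kampen's theorem $\pi_1(Y\setminus Z)=\pi_1(Y)=1$. Now apply Corollary \ref{c:birman}.
\end{proof}

When $Y$ has at most four blow-ups, $\bar\w$ is K\"ahler for a complex structure isomorphic to the blow-up of $\CP^2$ at points in general position. This follows from the uniqueness of cohomologous symplectic forms on rational surfaces \cite{McD98}; see \cite[Proposition 4.8]{Li}. We may then move the base point of $G$ to this del Pezzo surface.

\begin{lma}\label{l:toric}
If $n=3$ or $4$, then $T(X)\cong T(Y)$.
\end{lma}

\begin{proof}
The del Pezzo surface $Y$ is toric, and its exceptional curves lie in the toric boundary. Take $p$ in the open orbit. Any based loop in $Y\setminus Z$ can be pushed off the boundary, and then has the form $t\mapsto g_t\cdot p$ for a based loop $g_t$ in $(\CC^*)^2$. The automorphisms $g_t$ identify the corresponding pointed loop with the constant one. So $\mu$ is trivial, and Corollary \ref{c:birman} applies.
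\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} in type $\aA$]
We induct on $n$, starting from Theorem \ref{t:small}. The cases $n=3,4$ follow from Lemma \ref{l:toric}. If $n\ge5$, then case (a) holds and $Y$ again has type $\aA$. So $T(X)\cong T(Y)=1$ by Lemma \ref{l:disjoint}.
\end{proof}

\section{Torelli groups of type $\DD$ forms}\label{s:D}

Suppose that $l_{n-1}$ is not in the $\DD_k$ component of $\Delta$. Then case (a) holds and $Y$ again has type $\DD_k$. By Lemma \ref{l:disjoint}, it is therefore enough to treat case (c) with $n=5$, and case (b).

\subsection{The monotone five-point blow-up}

The monodromy of the bundle $Y\setminus Z$ gives homomorphisms
\[
\rho:G\to\Aut\pi_1(Y\setminus Z,p),\qquad\bar\rho:T(Y)\to\Out\pi_1(Y\setminus Z).
\]

\begin{lma}\label{l:aut}
Suppose that $\pi_1(Y\setminus Z)$ has trivial centre and that $\bar\rho$ is injective. Then $\rho$ is an isomorphism onto the group of automorphisms whose outer class lies in the image of $\bar\rho$.
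\end{lma}

\begin{proof}
Moving the base point around a loop acts by conjugation. So $\rho\circ\mu$ maps $\pi_1(Y\setminus Z,p)$ bijectively onto the inner automorphisms. As $G\to T(Y)$ is onto, $\rho$ has the stated image. If $\rho(g)=1$, then $g$ is trivial in $T(Y)$. So $g=\mu(\gamma)$ by Corollary \ref{c:birman}, and then $\gamma=1$.
\end{proof}

\begin{prp}\label{p:five}
In case (c) with $n=5$, $T(X)\cong\PMod_5$.
\end{prp}

\begin{proof}
We have $T(Y)=1$ by Section \ref{s:A}. Take $Y$ to be the del Pezzo surface of degree five, so that $Z$ is the union of its ten lines. Then $Y\setminus Z$ is the complement in $\CP^2$ of the six lines joining four general points:
\[
Y\setminus Z=\{(x,y)\in(\CC\setminus\{0,1\})^2:x\ne y\}=M_{0,5}.
\]
Its fundamental group is $\PMod_5$. This group is an extension of a nonabelian free group by a nonabelian free group, so its centre is trivial. By Lemma \ref{l:aut}, $T(X)\cong G\cong\PMod_5$.
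\end{proof}

\begin{proof}[Proof of Corollary \ref{c:E6}]
Lemma \ref{l:disjoint} reduces us to case (c) with $n=6$. In \eqref{e:birman}, the group $T(Y)\cong\PMod_5$ is finitely generated. So is $\pi_1(Y\setminus Z)$, because $Y\setminus Z$ deformation retracts onto a compact manifold with boundary.
\end{proof}

\subsection{Conic bundles}

It remains to consider the positive classes
\begin{equation}\label{e:conic}
a=(m_1+2m)H-m_1E_1-m(E_2+\dots+E_n),\qquad m_1>m,\quad n=k+1 .
\end{equation}
For $k\ge4$ these are the classes of case (b). We include $k=3$ to start the induction.

The $2k$ classes $E_i$ and $F-E_i$, for $2\le i\le n$, are exceptional of least area. Let $V$ be the union of their holomorphic representatives. It consists of $k$ disjoint pairs of spheres, each pair meeting once. As with $Z$, the pairs $(X,V)$ form a locally trivial bundle in every $a$-tame family. Put
\[
\Pi_k=\langle x_1,\dots,x_k\mid x_1\cdots x_k=1\rangle .
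\]

\begin{lma}\label{l:ruling}
For any $\w$-tame $J$, the $J$-spheres of class $F$ make $X\setminus V$ an $S^2$-bundle. There is a simple $J$-sphere $S$ with $S\cdot F=1$. For any such $S$, the surface $S\setminus V$ is a section and is a sphere with $k$ punctures. Hence $\pi_1(X\setminus V)\cong\Pi_k$, and each $x_i$ is a meridian of a sphere in $V$.
\end{lma}

\begin{proof}
We have $F=E_i+(F-E_i)$, and $F$ is orthogonal to both summands. So $F\cdot C\ge0$ for every simple $J$-curve $C$.

Smoothing one pair in $V$ gives an embedded symplectic sphere of class $F$. By (J2) there is thus a stable curve of class $F$ through any $x\notin V$. Since $F^2=0$, its component through $x$ is orthogonal to $F$. That component is not in $V$, so it is orthogonal to all $E_i$ and $F-E_i$ with $i\ge2$, and is disjoint from $V$. Its class is therefore a multiple of $F$. By area it is the whole curve, and by adjunction it is embedded. By (J1) these spheres are pairwise disjoint and fibre $X\setminus V$.

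Since $E_1\cdot F=1$, some component $S$ of a stable curve of class $E_1$ has $S\cdot F=1$. Any simple sphere with $S\cdot F=1$ meets each smooth fibre, and each of the $k$ pairs in $V$, exactly once and transversally.
\end{proof}

Let $\Aut^*\Pi_k$ be the group of automorphisms that preserve the conjugacy class of each $x_i$, and let $\Out^*\Pi_k$ be its image in $\Out\Pi_k$. For $k\ge3$, the Dehn--Nielsen--Baer theorem gives
\[
\PMod_k\cong\Out^*\Pi_k
\]
\cite[Theorem 8.8]{FM}. For $k\ge4$, define
\[
r:\Out^*\Pi_k\to\Aut^*\Pi_{k-1}
\]
by choosing a representative that fixes $x_k$ and then setting $x_k=1$. This is well defined, since the centralizer of $x_k$ is generated by $x_k$. Geometrically, $r$ is the action of $\PMod_k$ on $\Pi_{k-1}$, with the last puncture filled in and used as base point. It maps the classical Birman sequence \cite[Theorem 4.6]{FM}
\[
1\to\Pi_{k-1}\to\PMod_k\to\PMod_{k-1}\to1
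\]
to the sequence $1\to\Pi_{k-1}\to\Aut^*\Pi_{k-1}\to\Out^*\Pi_{k-1}\to1$. By the five lemma, $r$ is an isomorphism.

The monodromy of an $a$-tame loop preserves each sphere of $V$ with its coorientation. It therefore defines a homomorphism $\beta_X:T(X)\to\Out^*\Pi_k$.

\begin{prp}\label{p:conic}
For a positive class \eqref{e:conic} with $k\ge3$, $\beta_X$ is an isomorphism.
\end{prp}

\begin{proof}
First note that the assertion does not depend on $J_0$ or $S$. Indeed, the two spheres of a pair in $V$ have freely homotopic meridians in $X\setminus V$, since a small disc transverse to either one meets each nearby fibre once. So $\Out^*\Pi_k$ is the stabilizer of all the meridian classes, and local triviality applies to any path of tame structures.

For $k=3$ both groups are trivial, the first by Section \ref{s:A}. Let $k\ge4$. Then $Y$ has a class of the form \eqref{e:conic} with $k-1$ in place of $k$, and its configuration $V$ is $Z$. So $\bar\rho=\beta_Y$, which is an isomorphism onto $\Out^*\Pi_{k-1}$ by induction. The group $\Pi_{k-1}$ is free of rank at least two. By Lemma \ref{l:aut},
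\[
\rho:T(X)\cong G\to\Aut^*\Pi_{k-1}
\]
is an isomorphism. Since $r$ is also an isomorphism, it suffices to prove that $r\circ\beta_X=\rho$.

The sphere of class $F-E_n$ blows down to the smooth fibre $F_p\subset Y\setminus Z$ through $p$. Thus
\[
X\setminus V=Y\setminus(Z\cup F_p).
\]
Take a base point $q$ close to $p$ and off $F_p$. Choose the generators so that $x_k$ is a small meridian of $F_p$ based at $q$. The inclusion into $Y\setminus Z$ then induces the map $\Pi_k\to\Pi_{k-1}$ that sets $x_k=1$.

Represent an element of $T(X)$ by a good loop and blow it down. By isotopy extension, its smooth monodromy is a diffeomorphism $\phi$ of $Y$ that preserves $Z$, $F_p$ and $p$. It preserves the orientation and coorientation of $F_p$, so we may take it to be the identity near $p$. On $\pi_1(X\setminus V,q)$ it induces a representative of the outer class given by $\beta_X$, and this representative fixes $x_k$. On the quotient $\pi_1(Y\setminus Z,q)=\pi_1(Y\setminus Z,p)$ it induces the automorphism given by $\rho$. Hence $r\circ\beta_X=\rho$.
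\end{proof}

Propositions \ref{p:five} and \ref{p:conic}, with the reduction at the start of this section, give $T(X)\cong\PMod_k$ for every positive form of type $\DD_k$. This completes the proof of Theorem \ref{t:main}.

\begin{thebibliography}{99}

\bibitem{AM} M. Abreu and D. McDuff, \emph{Topology of symplectomorphism groups of rational ruled surfaces}, J. Amer. Math. Soc. 13 (2000).

\bibitem{AKP} S. Anjos, J. K\c edra and M. Pinsonnault, \emph{Embedding more than 8 symplectic balls in $\CP^2$}, arXiv:2605.24161.

\bibitem{Bu} O. Bu\c se, \emph{Negative inflation and stability in symplectomorphism groups of ruled surfaces}, J. Symplectic Geom. 9 (2011).

\bibitem{CPP} P. Chakravarthy, J. Payette and M. Pinsonnault, \emph{$J$-tamed inflation via tame to compatible deformations}, arXiv:2403.19110.

\bibitem{Ev} J. D. Evans, \emph{Symplectic mapping class groups of some Stein and rational surfaces}, J. Symplectic Geom. 9 (2011).

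\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).

\bibitem{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{KK} Y. Karshon and L. Kessler, \emph{Distinguishing symplectic blowups of the complex projective plane}, J. Symplectic Geom. 15 (2017).

\bibitem{KS} V. Kharlamov and V. Shevchishin, \emph{Anti-symplectic involutions on rational symplectic 4-manifolds}, arXiv:2005.03142.

\bibitem{LP} F. Lalonde and M. Pinsonnault, \emph{The topology of the space of symplectic balls in rational 4-manifolds}, Duke Math. J. 122 (2004).

\bibitem{LLW15} J. Li, T.-J. Li and W. Wu, \emph{The symplectic mapping class group of $\CP^2\#n\overline{\CP^2}$ with $n\le4$}, Michigan Math. J. 64 (2015).

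\bibitem{LLW22} J. Li, T.-J. Li and W. Wu, \emph{Symplectic $(-2)$-spheres and the symplectomorphism group of small rational 4-manifolds II}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{LLW} J. Li, T.-J. Li and W. Wu, \emph{Symplectic Torelli groups of rational surfaces}, arXiv:2212.01873.

\bibitem{Li} T.-J. Li, \emph{The space of symplectic structures on closed 4-manifolds}, Third International Congress of Chinese Mathematicians, AMS/IP Stud. Adv. Math. 42, 2008.

\bibitem{LL} T.-J. Li and A.-K. Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$}, J. Differential Geom. 58 (2001).

\bibitem{LW} T.-J. Li and W. Wu, \emph{Lagrangian spheres, symplectic surfaces and the symplectic mapping class group}, Geom. Topol. 16 (2012).

\bibitem{LZ} T.-J. Li and W. Zhang, \emph{Almost K\"ahler forms on rational 4-manifolds}, Amer. J. Math. 137 (2015).

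\bibitem{McD90} D. McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990).

\bibitem{McD98} D. McDuff, \emph{From symplectic deformation to isotopy}, Topics in symplectic 4-manifolds (Irvine, CA, 1996), International Press, 1998.

\bibitem{McD01} D. McDuff, \emph{Symplectomorphism groups and almost complex structures}, Essays on geometry and related topics, Monogr. Enseign. Math. 38, 2001.

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., American Mathematical Society, 2012.

\bibitem{MSch} D. McDuff and F. Schlenk, \emph{The embedding capacity of 4-dimensional symplectic ellipsoids}, Ann. of Math. 175 (2012).

\bibitem{Pin} M. Pinsonnault, \emph{Maximal compact tori in the Hamiltonian group of 4-dimensional symplectic manifolds}, J. Mod. Dyn. 2 (2008).

\bibitem{Pin2} M. Pinsonnault, \emph{Symplectomorphism groups and embeddings of balls into rational ruled 4-manifolds}, Compos. Math. 144 (2008).

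\bibitem{Sei} P. Seidel, \emph{Lectures on four-dimensional Dehn twists}, Symplectic 4-manifolds and algebraic surfaces, Lecture Notes in Math. 1938, Springer, 2008.

\bibitem{We} C. Wendl, \emph{Holomorphic curves in low dimensions}, Lecture Notes in Math. 2216, Springer, 2018.

\bibitem{Zh} W. Zhang, \emph{The curve cone of almost complex 4-manifolds}, Proc. Lond. Math. Soc. 115 (2017).

\end{thebibliography}
\end{document}
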